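\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}_0}
\newcommand{\E}{\mathcal{E}^\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Vanishing discount via correctors]{A corrector proof of the vanishing discount limit on changing domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tu's theorem on the convex state-constraint equation $\phi(\lambda)u_\lambda+H(x,Du_\lambda)=0$ in $(1+r(\lambda))\Omega$: if $\phi,r\to0$ and $r/\phi$ has a finite limit, then the normalized solutions converge to the largest critical subsolution satisfying a linear constraint against each viscosity Mather measure. One application of the Hahn--Banach theorem turns the constraints into a corrector, and the comparison principle does the rest. The proof uses no representation formula for $u_\lambda$, no optimal curves and no limits of measures. The same corrector gives the first-order expansion of the additive eigenvalue.
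\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, and let $\phi(\lambda)>0$ and $r(\lambda)\in\R$ tend to $0$ as $\lambda\to0^+$. Put $\Omega_\lambda=(1+r(\lambda))\Omega$ and, for small $\lambda$, let $u_\lambda$ be the viscosity solution of
\begin{equation}\label{Sl}\tag{$S_\lambda$}
\begin{cases}
\phi(\lambda)u_\lambda+H(x,Du_\lambda)\le0&\text{in }\Omega_\lambda,\\
\phi(\lambda)u_\lambda+H(x,Du_\lambda)\ge0&\text{on }\Ob_\lambda.
\end{cases}
\end{equation}
The additive eigenvalue of $H$ in $\Omega_\lambda$ is
\[
c(\lambda)=\inf\{c\in\R: H(x,Du)\le c\text{ has a viscosity subsolution in }\Omega_\lambda\},
\]
and $c(0)$ denotes the same quantity for $\Omega$. The ergodic problem
\begin{equation}\label{S0}\tag{$S_0$}
\begin{cases}
H(x,Du)\le c(0)&\text{in }\Omega,\\
H(x,Du)\ge c(0)&\text{on }\Ob
\end{cases}
\end{equation}
may have many solutions, even up to constants. Tu \cite{Tu} proved that $u_\lambda+c(0)/\phi(\lambda)$ converges to one of them, and identified it, provided that
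\begin{equation}\label{rate}
\lim_{\lambda\to0^+}\frac{r(\lambda)}{\phi(\lambda)}=\gamma\in\R.
\end{equation}
The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Assumptions}
The hypotheses are those of \cite{Tu}. The set $\Omega$ is open, bounded and connected, $0\in\Omega$, and $2\Omega\subset U=B(0,R_0)$. The Hamiltonian $H$ is continuous on $\overline U\times\R^n$.
\begin{itemize}
\item[(A1)] There is $\kappa>0$ such that $\operatorname{dist}(x,\Ob)\ge\kappa s$ whenever $s>0$ and $x\in(1+s)\partial\Omega$.
\item[(H1)] For each $R>0$, $H$ is $C_R$-Lipschitz in $x$ and in $p$ on $\overline U\times\overline B_R$, for some $C_R$.
\item[(H2)] $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\item[(H3)] $H$ is convex in $p$.
\item[(H4)] The Lagrangian $L(x,v)=\sup_p(p\cdot v-H(x,p))$ is continuously differentiable in $x$, that is, $L$ and $D_xL$ are continuous functions of $(x,v)$.
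\end{itemize}

\begin{rem}\label{rem:H4}
We have stated (H4) in the form in which \cite{Tu} uses it: the proof of Lemma~3.3 there takes a modulus of continuity for $D_xL(\cdot,v)$ that is uniform over bounded $v$. The Appendix shows that the theorem is false if $L(\cdot,v)$ is only $\mathrm C^1$ for each separate $v$.
\end{rem}

\subsection{Literature on the selection problem}
State-constraint solutions go back to \cite{Soner,CDL}. The full vanishing discount limit on a closed manifold was established by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, after partial results such as \cite{Gomes}. Ishii, Mitake and Tran \cite{IMT} treated boundary value problems by convex duality. The proof in \cite{Tu} follows their approach. It represents $u_\lambda(z)$ by a minimizing measure over $\Ob_\lambda$, rescales these measures, and shows that their weak limits are Mather measures. Tu and Zhang \cite{TZ} extended the theorem to contact Hamiltonians using minimizing curves, and Chen \cite{Chen} used such curves for a related perturbed problem on closed manifolds. The shortest argument we know for a fixed closed manifold is that of Ni and Zavidovique \cite{NZ}. They stop calibrated curves at suitable times and pass to the limit in the time averages.

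In all these convergence proofs the hard step is the lower bound for $u_\lambda$, and it is obtained by building a Mather measure out of the discounted problems. We instead write down a subsolution, of the form $(1-A\delta)w+\delta\psi$ up to a small constant. Here $w$ is a competitor for the limit, $\delta$ is the discount, and the number $A$ and the function $\psi$ do not depend on $\lambda$.

The ingredients have precedents. The ansatz is in the spirit of Evans's perturbed test functions \cite{Evans} and of the small-discount expansions of Miller and Veinott \cite{MV}. Mixing two subsolutions by convexity is a device of Ishii \cite{Ishii}. Lemma~\ref{lem:corr} is a Farkas lemma for the cone introduced in \cite{IMT}, and related dual descriptions of long-run average values appear in \cite{BQR,BG}. The rescaling in Section~\ref{sec:scale} and the easy inequalities, obtained by integrating against a fixed Mather measure, are as in \cite{Tu}.

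\subsection{Main results}
We write $\langle\mu,f\rangle=\int f\,d\mu$, and $\M$ for the set of viscosity Mather measures (Definition~\ref{def:M}). The main theorem is \cite[Theorem 1.2]{Tu}.

\begin{thm}\label{thm:main}
Assume \textup{(A1)}, \textup{(H1)--(H4)} and \eqref{rate}. Let $\E$ be the set of subsolutions $w\in\mathrm C(\Ob)$ of $H(x,Dw)\le c(0)$ in $\Omega$ such that
\[
\gamma\langle\mu,(-x)\cdot D_xL\rangle+\langle\mu,w\rangle\le0\qquad\text{for all }\mu\in\M.
\]
Then $u^\gamma=\sup_{w\in\E}w$ belongs to $\E$ and solves \eqref{S0}, and
\[
u_\lambda+\frac{c(0)}{\phi(\lambda)}\longrightarrow u^\gamma\qquad\text{locally uniformly in }\Omega\text{ as }\lambda\to0^+.
\]
\end{thm}

The method also gives the one-sided derivatives of the eigenvalue \cite[Theorem 1.4]{Tu} and the convergence of the second normalization \cite[Corollary 1.7 and Theorem 1.1]{Tu}.

\begin{thm}\label{thm:eig}
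Assume \textup{(A1)} and \textup{(H1)--(H4)}. As $\lambda\to0^+$,
\[
c(\lambda)=c(0)+\max_{\mu\in\M}\Big(r(\lambda)\langle\mu,(-x)\cdot D_xL\rangle\Big)+o(r(\lambda)).
\]
\end{thm}

\begin{cor}\label{cor}
Under the assumptions of Theorem~\ref{thm:main},
\[
u_\lambda+\frac{c(\lambda)}{\phi(\lambda)}\longrightarrow u^\gamma+\max_{\mu\in\M}\Big(\gamma\langle\mu,(-x)\cdot D_xL\rangle\Big)
\]
locally uniformly in $\Omega$. If $\gamma=0$, then even without \textup{(H4)} both normalizations converge to the vanishing discount limit $u^0$ of the fixed domain $\Omega$.
\end{cor}

\subsection{Organization of the paper}
Section~\ref{sec2} fixes the notation and recalls classical facts. Section~\ref{sec3} proves Theorem~\ref{thm:main}, and Section~\ref{sec4} proves Theorem~\ref{thm:eig} and Corollary~\ref{cor}. The Appendix contains the proof of the classical Lemma~\ref{lem:basic} and the example announced in Remark~\ref{rem:H4}. No result of \cite{Tu} is used.

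\section{Preliminaries}\label{sec2}

\subsection{State-constraint solutions}
A function $u\in\mathrm C(\Ob)$ is a supersolution on $\Ob$ if the supersolution test holds at every local minimum of $u-\varphi$ relative to $\Ob$, for $\varphi\in\mathrm C^1(\Ob)$. Subsolutions are tested in $\Omega$ only. Problem \eqref{Sl} has a unique solution in $\mathrm C(\Ob_\lambda)$; see \cite{Soner,CDL}. We use two textbook facts \cite[Chapter II]{BCD}.
\begin{itemize}
\item If $F$ is continuous, and convex and uniformly coercive in $p$, then a continuous $u$ is a viscosity subsolution of $F(x,Du)\le0$ if and only if it is locally Lipschitz and satisfies the inequality almost everywhere.
\item Subsolutions and supersolutions are stable under uniform convergence of the functions and locally uniform convergence of the Hamiltonians.
\end{itemize}

For $h>0$ and a function $f(x,v)$, set
\[
H_f(x,p)=\max_{|v|\le h}\big(p\cdot v-f(x,v)\big).
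\]
As in \cite{Tu}, we fix a large $h$ and assume that $H=H_L$. To see that this is harmless, take $M>\max_xH(x,0)$, then $R$ with $H>M$ for $|p|\ge R$, and then $h\ge C_{R+1}$. For $|p|\le R$ the subgradients of $H(x,\cdot)$ at $p$ lie in $\overline B_h$, so $H_L(x,p)=H(x,p)$. Convexity then gives $H_L>M$ for $|p|\ge R$. Hence $\min\{H,M\}=\min\{H_L,M\}$. Only levels below $M$ occur in our equations. Indeed, the eigenvalues are less than $M$ because constants are subsolutions at level $\max_xH(x,0)$, and $-\phi(\lambda)u_\lambda<M$ by the supersolution test at a minimum of $u_\lambda$.

From now on $L$ matters only on $\overline U\times\overline B_h$. In particular the proofs also cover $H=|p|-V(x)$ with $V\in\mathrm C^1$, taking $h=1$.

\subsection{Subsolutions and Mather measures}
Let $K=\Ob\times\overline B_h$. For $u\in\mathrm C(\Ob)$ and $f\in\mathrm C(K)$, we borrow a symbol from weak KAM theory and write $u\prec f$ if $H_f(x,Du)\le0$ in $\Omega$ in the viscosity sense. Equivalently, $u$ is locally Lipschitz and
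\[
v\cdot Du(x)\le f(x,v)\qquad\text{for a.e. }x\in\Omega\text{ and all }|v|\le h.
\]
Such relations can be added and multiplied by nonnegative numbers. They persist if $f$ is increased or a constant is added to $u$. Therefore
\[
\G=\{f\in\mathrm C(K):u\prec f\text{ for some }u\in\mathrm C(\Ob)\}
\]
is a convex cone containing all nonnegative functions. The following lemma is classical.

\begin{lem}\label{lem:basic}
Assume \textup{(A1)} and let $f\in\mathrm C(K)$.
\begin{itemize}
\item[(i)] If $u\prec f$, then $u$ is Lipschitz on $\Ob$ with constant $C\max_Kf$, where $C=C(\Omega,h)$.
\item[(ii)] \textup{(Comparison)} Let $\delta>0$. If $w\prec f-\delta w$ and $u$ is a supersolution of $\delta u+H_f(x,Du)\ge0$ on $\Ob$, then $w\le u$.
\end{itemize}
\end{lem}

By definition $c(0)=\inf\{c:L+c\in\G\}$, and this is finite because $H$ is bounded below. By (i), the Arzel\`a--Ascoli theorem and stability, the infimum is attained.

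\begin{defn}\label{def:M}
$\M$ is the set of probability measures $\mu$ on $K$ such that $\langle\mu,f\rangle\ge0$ for all $f\in\G$ and $\langle\mu,L\rangle=-c(0)$.
\end{defn}

This set is weakly compact, and Lemma~\ref{lem:corr} will show that it is nonempty. Since $L+c(0)\in\G$, it is then exactly the set of minimizers of $\langle\mu,L\rangle$ among probability measures that are nonnegative on $\G$, which is the definition in \cite{Tu}.

\subsection{Reduction to a fixed domain}\label{sec:scale}
Subtracting $c(0)$ from $H$ replaces $L$ by $L+c(0)$ and $u_\lambda$ by $u_\lambda+c(0)/\phi(\lambda)$, and it changes neither $\M$ nor $\E$. So we assume from now on that
\[
c(0)=0,\qquad\text{and hence}\qquad L\in\G,\quad\langle\mu,L\rangle=0\ \text{ for }\mu\in\M.
\]
Write $r=r(\lambda)$ and $\delta=(1+r)\phi(\lambda)$, and define for $(x,v)\in K$
\[
\tilde u_\lambda(x)=\frac{u_\lambda((1+r)x)}{1+r},\qquad L_\lambda(x,v)=L((1+r)x,v).
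\]
Then $\tilde u_\lambda$ is a state-constraint solution of $\delta u+H_{L_\lambda}(x,Du)=0$ in $\Omega$. By (H4),
\begin{equation}\label{taylor}
L_\lambda=L+r\,x\cdot D_xL+o(r)\qquad\text{uniformly on }K.
\end{equation}
Under \eqref{rate} this can be written as
\begin{equation}\label{g}
L_\lambda=L+\delta g_\lambda,\qquad g_\lambda\to g:=\gamma\,x\cdot D_xL\quad\text{uniformly on }K.
\end{equation}
In this notation $\E=\{w\prec L:\langle\mu,g-w\rangle\ge0\text{ for all }\mu\in\M\}$.

\section{The first normalization: correctors and convergence}\label{sec3}

\begin{lem}[Corrector]\label{lem:corr}
Let $f\in\mathrm C(K)$ satisfy $\langle\mu,f\rangle>0$ for all $\mu\in\M$. Then $\psi\prec f+AL$ for some $A>0$ and $\psi\in\mathrm C(\Ob)$. Consequently, for every $w\prec L$,
\begin{equation}\label{mix}
(1-At)w+t\psi\prec L+tf\qquad\text{for }0\le t\le1/A.
\end{equation}
Moreover, $\M\ne\emptyset$.
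\end{lem}

\begin{proof}
The convex cone $\mathcal C=\G+\R L$ contains all nonnegative functions, so it has nonempty interior in $\mathrm C(K)$. Suppose $f\notin\mathcal C$. By the Hahn--Banach and Riesz theorems, there is a nonzero signed measure $\mu$ on $K$ with
\[
\langle\mu,f\rangle\le0\le\langle\mu,k\rangle\qquad\text{for all }k\in\mathcal C.
\]
Then $\mu\ge0$, and we normalize it to have mass one. It is nonnegative on $\G$, and $\langle\mu,L\rangle=0$ because $\pm L\in\mathcal C$. So $\mu\in\M$, contrary to the hypothesis.

Hence $f+AL\in\G$ for some $A\in\R$. Since $L\in\G$, we may increase $A$ to make it positive. Adding $t$ times $\psi\prec f+AL$ to $1-At$ times $w\prec L$ gives \eqref{mix}.

If $\M$ were empty, \eqref{mix} would apply to $f=-1$. This would give $L-t\in\G$ for some $t>0$, contradicting $c(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: lower bound.} Let $w\in\E$ and $\eps>0$. Apply Lemma~\ref{lem:corr} to $f=g-w+\eps$, and put $w_\lambda=(1-A\delta)w+\delta\psi$. Since $w_\lambda\to w$ and $g_\lambda\to g$ uniformly, for small $\lambda$ we have
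\[
w_\lambda\prec L+\delta(g-w+\eps)\le L+\delta(g_\lambda-w_\lambda+2\eps)=L_\lambda-\delta(w_\lambda-2\eps).
\]
Thus $w_\lambda-2\eps$ is a subsolution of the equation solved by $\tilde u_\lambda$. By comparison,
\begin{equation}\label{lower}
\tilde u_\lambda\ge w_\lambda-2\eps\ge w-3\eps\qquad\text{on }\Ob,\text{ for all small }\lambda.
\end{equation}

\emph{Step 2: passage to the limit.} The subsolution property of $\tilde u_\lambda$ reads
\begin{equation}\label{sub}
\tilde u_\lambda\prec L+\delta(g_\lambda-\tilde u_\lambda).
\end{equation}
The right-hand side therefore lies in $\G$, and integrating it gives
\begin{equation}\label{upper}
\langle\mu,g_\lambda-\tilde u_\lambda\rangle\ge0\qquad\text{for all }\mu\in\M.
\end{equation}
The set $\E$ is nonempty, since it contains any $w\prec L$ lowered by a large constant. So for small $\lambda$ the functions $\tilde u_\lambda$ are uniformly bounded below, by \eqref{lower}. They are then equi-Lipschitz, by \eqref{sub} and Lemma~\ref{lem:basic}(i). They are also uniformly bounded above, because \eqref{upper} gives $\min\tilde u_\lambda\le\max g_\lambda$.

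Let $u$ be any uniform limit of $\tilde u_\lambda$ along a sequence $\lambda_j\to0^+$. By stability $u$ solves \eqref{S0}, by \eqref{upper} it belongs to $\E$, and by \eqref{lower} it dominates every element of $\E$. Hence $u=u^\gamma$, and the whole family $\tilde u_\lambda$ converges to $u^\gamma$ uniformly on $\Ob$. Since $u_\lambda(x)=(1+r)\tilde u_\lambda(x/(1+r))$, the theorem follows.
\end{proof}

\begin{rem}
Measures are needed only to identify the limit. For compactness, note that any $w\prec L$ lowered by a large constant is a subsolution for all small $\lambda$. Also $\min\tilde u_\lambda\le\max g_\lambda$, since otherwise \eqref{sub} would give $c(0)<0$. Now let $\tilde u_{\lambda_j}\to w$ uniformly, with discounts $\delta_j$. For one large $j$, \eqref{sub} shows that $A=1/\delta_j$ and $\psi=\tilde u_{\lambda_j}/\delta_j$ satisfy $\psi\prec(g-w+\eps)+AL$. So Step~1 applies to $w$, and any two limit points dominate each other.
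\end{rem}

\section{The eigenvalue and the second normalization}\label{sec4}

The change of variables in Section~\ref{sec:scale} gives
\begin{equation}\label{cl}
c(\lambda)=\inf\{c:L_\lambda+c\in\G\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
There is nothing to prove when $r=0$, and we may treat the two signs of $r$ separately. Put $t=|r|$, $k=\operatorname{sgn}(r)\,x\cdot D_xL$ and $m=\max_{\mu\in\M}\langle\mu,-k\rangle$. By \eqref{taylor}, $L_\lambda=L+tk+o(t)$. We must show that $c(\lambda)=tm+o(t)$.

If $L_\lambda+c\in\G$, then integrating against a measure that attains $m$ gives $c\ge tm+o(t)$. Conversely, for $\eps>0$, Lemma~\ref{lem:corr} applies to $f=k+m+\eps$ and gives $L+tf\in\G$ for small $t$. Hence $L_\lambda+t(m+2\eps)\in\G$ for small $\lambda$, and so $c(\lambda)\le t(m+2\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Divide the expansion in Theorem~\ref{thm:eig} by $\phi(\lambda)$ and add the limit in Theorem~\ref{thm:main}. This proves the first claim.

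Now let $\gamma=0$ and drop (H4). In Section~\ref{sec2}, replace $L$ by $\max_{|p|\le R}(p\cdot v-H(x,p))$. This function is continuous and $C_R$-Lipschitz in $x$, and it still satisfies $H_L=H$ for $|p|\le R$. Thus $\|L_\lambda-L\|_\infty=O(r)=o(\delta)$, so \eqref{g} holds with $g=0$, and Section~\ref{sec3} applies unchanged. The limit does not depend on the function $r(\cdot)$, so it equals the limit $u^0$ obtained for $r\equiv0$. Finally, \eqref{cl} gives $|c(\lambda)|\le\|L_\lambda-L\|_\infty=o(\phi(\lambda))$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For $s>0$, the connected set $\Ob+B(0,\kappa s)$ contains $0$ and, by (A1), misses the boundary of $(1+s)\Omega$. It therefore lies in $(1+s)\Omega$. Dividing by $1+s$, we get
\begin{equation}\label{cone}\tag{$*$}
B((1-t)x,\kappa t)\subset\Omega\qquad\text{for }x\in\Ob,\ 0<t<1.
\end{equation}

(i) We have $h|Du|\le\max_Kf$ a.e. For distinct $x,y\in\Ob$, put $t=\min\{1,|x-y|/\kappa\}$. By \eqref{cone}, the polygonal path through $x$, $(1-t)x$, $(1-t)y$, $y$ lies in $\Omega$, except possibly for its endpoints. Its length is at most $(1+2R_0/\kappa)|x-y|$, and (i) follows.

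(ii) Let $\rho_t$ be a standard mollifier supported in $B(0,\kappa t/2)$, and put
\[
w^t(x)=(1-t)^{-1}(\rho_t*w)((1-t)x).
\]
By \eqref{cone}, $w^t\in\mathrm C^1(\Ob)$, and $w^t\to w$ uniformly as $t\to0^+$. Averaging the inequality $v\cdot Dw\le f-\delta w$ and using uniform continuity, we obtain $\delta w^t+H_f(x,Dw^t)\le o(1)$ uniformly on $\Ob$. The supersolution test at a minimum point of $u-w^t$ gives $\delta\min(u-w^t)\ge-o(1)$. Let $t\to0^+$.
\end{proof}

\subsection*{An example concerning (H4)}
This example is not used in the proofs. Let $\Omega=B(0,1)\subset\R^2$, $U=B(0,2)$, and let $J$ be the rotation by $\pi/2$. Take $\eta\in\mathrm C_c^\infty((-\frac12,\frac12))$ with small $\mathrm C^2$ norm, $\eta(0)=0$ and $\eta'(0)\ne0$. With $s=|x|-1$, set
\[
L(x,v)=|v-Jx|^2+\begin{cases}s\,\eta\big((|v|-1)/\sqrt s\,\big)&\text{if }s>0,\\0&\text{if }s\le0.\end{cases}
\]
This function is uniformly convex in $v$, and its second term is bounded and Lipschitz. So its Legendre transform $H$ satisfies (H1)--(H3). For each fixed $v$ the second term vanishes near $s=0$, so $L(\cdot,v)$ is smooth. On $\Ob$ we have $H=|p|^2/4+p\cdot Jx$ and $c(0)=0$. Mather measures are carried by $\{v=Jx\}$, where $D_xL=0$. Hence $0\in\E$ and $\sup\E\ge0$.

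Take $r=\phi=\lambda$, and choose $\sigma$ with $a:=-\sigma^2-\eta(\sigma)>0$. For $|x|=1+\lambda$ and $v=(1+\sigma\sqrt\lambda)Jx/|x|$ we have $L=-a\lambda+o(\lambda)$. Integrate $\lambda u_\lambda+v\cdot Du_\lambda\le L$, with this tangential field $v$, over circles increasing to $\partial\Omega_\lambda$. It follows that the mean of $u_\lambda$ on $\partial\Omega_\lambda$ is at most $-a+o(1)$. The functions $u_\lambda$ are equi-Lipschitz, so they cannot converge to $\sup\E$.

\end{document}
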